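\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true, citecolor=red, linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}

\title[Sharp Cyclotomic Bounds for Irreducible Factors]{Sharp Cyclotomic Bounds for the Sparsest Irreducible Factor of a Lacunary Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every large $m$ we construct polynomials with exactly $m$ nonzero
coefficients, all equal to $1$, whose irreducible factors over $\mathbb Q$
each have at least $\exp\bigl((1-o(1))\sqrt{m\log m}\bigr)$ terms. The best
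previous bound, due to Mishra, was $\exp\bigl(c\sqrt{m/\log m}\bigr)$, with
unrestricted rational coefficients. Our exponent, including its leading
constant, is optimal among rational polynomials that have a cyclotomic
factor. The main step is to show that the cyclotomic polynomial $\Phi_N$ has
$N^{1-o(1)}$ terms when $N$ is a suitable product of almost all the primes up
to a given bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A polynomial with few terms need not have an irreducible factor with few
terms. This paper concerns the size of the discrepancy when the degree is
unrestricted. The strongest known examples come from vanishing sums of roots
of unity. We improve them by a factor of order $\log m$ in the exponent, where
$m$ is the number of terms, and we show that the resulting exponent is
asymptotically the largest that such sums can produce.

Let $\supp(P)$ be the set of exponents that occur in a polynomial $P$ with
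nonzero coefficient. For nonconstant $F\in\mathbb Q[x]$, let $\lambda(F)$ be
the least value of $|\supp(G)|$ over the irreducible factors $G$ of $F$ in
$\mathbb Q[x]$. Put
\[
 K(m)=\sup\{\lambda(F):F\in\mathbb Q[x],\ |\supp(F)|=m\}\qquad(m\ge2),
\]
and let $K_{\mathrm{cyc}}(m)\le K(m)$ be the same supremum over those $F$ that
are divisible by some cyclotomic polynomial $\Phi_n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every
sufficiently large integer $m$, there are infinitely many polynomials $F$ with
coefficients in $\{0,1\}$ such that $|\supp(F)|=m$, $F$ has a cyclotomic
factor, and
\begin{equation}\label{eq:main}
 \lambda(F)\ge
 \exp\!\left(\left(1-C\frac{(\log\log m)^2}{\log m}\right)\sqrt{m\log m}\right).
\end{equation}
\end{theorem}

A theorem of Conway and Jones leads to a matching upper bound.

\begin{theorem}\label{thm:upper}
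There is an absolute constant $C'$ such that, for all sufficiently large $m$,
\[
 K_{\mathrm{cyc}}(m)\le
 \exp\!\left(\left(1+C'\frac{\log\log m}{\log m}\right)\sqrt{m\log m}\right).
\]
\end{theorem}

Together, the two theorems give
\[
 \log K(m)\ \ge\ \log K_{\mathrm{cyc}}(m)\ \sim\ \sqrt{m\log m},
\]
and the asymptotic formula is unchanged if only the coefficients $0$ and $1$
are allowed. We prove no upper bound for polynomials without a cyclotomic
factor. In particular, we do not decide whether $K(m)$ is finite; to our
knowledge this is open even for $m=3$.

The principal ingredient of Theorem~\ref{thm:main} is a lower bound for the
number of terms of a cyclotomic polynomial.

\begin{theorem}\label{thm:cyclotomic}
Let $X\ge3$ be an integer, and let $N>1$ be a product of $r$ distinct primes,
each at most $X$. If $\sigma=\sum_{p\mid N}1/p\le1$, then
\begin{equation}\label{eq:cyclotomic}
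 |\supp(\Phi_N)|\ge\frac{r!}{(400\log X)^r\,X^{550\sigma^2X}}.
\end{equation}
\end{theorem}

For example, if $N$ is the product of the primes in $(X/\log X,X]$, the right
side of \eqref{eq:cyclotomic} is $N^{1-o(1)}$ as $X\to\infty$. The left side
is trivially at most $N$.

\subsection{Previous Work on Sparse Factors and Cyclotomic Coefficients}

Schinzel asked whether $K(3)$ is finite \cite{Schinzel1963}. Choudhry and
Schinzel considered general $m$ and obtained
$K(m)>\max\{2m,0.014m^{1.22}\}$ for $m>2$ \cite{ChoudhrySchinzel}, and Bremner
gave numerical improvements \cite{Bremner}. The first superpolynomial bound is
the recent theorem of Mishra \cite{Mishra}, namely
\begin{equation}\label{eq:Mishra}
 K(m)>\exp\bigl(c\sqrt{m/\log m}\bigr)
\end{equation}
for an absolute $c>0$ and all large $m$. The examples in \cite{Mishra} are
rational linear combinations of shifts of the geometric sums
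\begin{equation}\label{eq:Cp}
 C_p(x)=\sum_{j=0}^{p-1}x^{jN/p}\qquad(p\mid N),
\end{equation}
for a square-free $N$. They factor as $\Phi_NQ$, and the coefficients are
chosen by Hilbert's irreducibility theorem to make $Q$ irreducible. We take
from that paper the idea of combining one geometric sum for each prime divisor
of $N$. In place of Hilbert's theorem we use the method of Ljunggren
\cite{Ljunggren}, as applied to lacunary $0,1$-polynomials by Filaseta
\cite{Filaseta}.

Earlier results on $|\supp(\Phi_N)|$ mostly concern indices with few prime
factors. For a product of two odd primes, Carlitz found an exact formula
\cite{Carlitz}, which implies $|\supp(\Phi_N)|>N^{1/2}$. For a product of
three odd primes, Bzd\k{e}ga proved $|\supp(\Phi_N)|>N^{1/3}$ \cite{Bzdega}.
Sanna's survey \cite{Sanna} describes this literature. For a product of $r$
distinct primes congruent to $\pm2$ modulo $5$, Mishra proved
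$|\supp(\Phi_N)|\gg2^r$, and this is the source of \eqref{eq:Mishra}.

\subsection{The Limit of the Evaluation Method}

The estimate in \cite{Mishra} rests on the fact that a polynomial $P$ of
Mahler measure one has $\gg\log|P(z)|$ terms whenever $|z|=1$. Bateman's
coefficient bound \cite{Bateman} gives $\log|\Phi_N(z)|\le(2^{r-1}+1)\log N$
on the unit circle. Moreover, distinct primes with sum at most $m$ number
$r=O(\sqrt{m/\log m})$. No choice of primes or of evaluation point therefore
takes that argument beyond \eqref{eq:Mishra}, apart from the value of $c$. To
reach \eqref{eq:main}, a typical prime $p\mid N$ must multiply the number of
terms by $p^{1-o(1)}$ rather than by $2$.

\subsection{An Overview of the Proof}

We replace $\Phi_N$ by the polynomial
\begin{equation}\label{eq:RN}
 R_N(x)=\Phi_N(x)\,\frac{\prod_{p\mid N}(1-x^{N/p})}{1-x^N}.
\end{equation}
This removes the first two layers of the inclusion--exclusion product for
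$\Phi_N$; a related truncation of that product is studied by Liu \cite{Liu}.
The number of terms grows by a factor of at most $2^r$, while the degree drops
to at most $\sigma^2N/2$. At $e^{2\pi ia/N}$, the polynomial $R_N$ vanishes to
order at least one less than the number of primes $p\mid N$ dividing $a$.

Call a polynomial with such a degree bound and such zeros \emph{admissible}.
Sorting the terms of an admissible polynomial by their exponents modulo $p$
produces admissible polynomials for $N/p$. An induction will therefore prove
Theorem~\ref{thm:cyclotomic} once we know that, for some $p\mid N$, the
exponents occupy $\gg r/\log X$ classes modulo $p$.

Suppose that they occupy few classes for every $p$. Then the mean square of the
polynomial can be estimated, up to a factor $4^r$, from its values at points
$e^{2\pi ia/N}$ for which all the residues $a\bmod p$ come from one list of at
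most $r/2$ integers in $[1,X]$. There are $r$ primes, so many of them use the
same entry of the list. These coincidences put at least $r/2$ zeros close to
each sample point. Because the degree is small, the zeros make the sampled
values too small to account for the mean square.

This argument occupies Section~\ref{sec:cyclotomic}. In
Section~\ref{sec:construction} we construct $0,1$-polynomials $F$ with
$\sum_{p\mid N}p$ terms and $\lambda(F)=|\supp(\Phi_N)|$.
Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and
Section~\ref{sec:primes} selects $N$ and proves Theorem~\ref{thm:main}.
Throughout, $p$ and $q$ denote primes, $\ee(u)=e^{2\pi iu}$, and implied
constants are absolute.

\section{Residue Classes and the Support of Cyclotomic Polynomials}
\label{sec:cyclotomic}

In this section $X\ge3$ is an integer, and $N$ is a product of $r$ distinct
primes, each at most $X$. In particular, $r\le X$.

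\subsection{Admissible polynomials}

For an $N$th root of unity $\zeta$, put
\[
 \nu_N(\zeta)=\#\{p\mid N:\zeta^{N/p}=1\}.
\]
For an integer $a$, the number $\nu_N(\ee(a/N))$ counts the primes $p\mid N$
that divide $a$. Given $0<w<1$, call a nonzero $R\in\mathbb C[x]$
\emph{$(N,w)$-admissible} if $\deg R\le wN$ and $R$ vanishes to order at least
$\nu_N(\zeta)-1$ at every $N$th root of unity $\zeta$. The second condition is
empty when $\nu_N(\zeta)\le1$.

A prime can be removed from $N$ without changing $w$.

\begin{lemma}\label{lem:slice}
Let $R$ be $(N,w)$-admissible, let $p\mid N$, and write
\[
 R(x)=\sum_{j=0}^{p-1}x^jP_j(x^p).
\]
Every nonzero $P_j$ is $(N/p,w)$-admissible.
\end{lemma}

\begin{proof}
Put $N'=N/p$. Clearly $\deg P_j\le wN'$. Let $\xi^{N'}=1$, and choose $\zeta$
with $\zeta^p=\xi$. If $\omega^p=1$, then $(\omega\zeta)^N=1$ and
$(\omega\zeta)^{N/q}=\xi^{N'/q}$ for each $q\mid N'$. Hence
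$\nu_N(\omega\zeta)\ge\nu_{N'}(\xi)$. Every summand on the right of
\[
 x^jP_j(x^p)=\frac1p\sum_{\omega^p=1}\omega^{-j}R(\omega x)
\]
therefore vanishes at $x=\zeta$ to order at least $\nu_{N'}(\xi)-1$. Since
$\zeta\ne0$, the order of the left side at $\zeta$ equals the order of $P_j$
at $\xi$.
\end{proof}

\subsection{One short list of residues serves every prime}

We use the following form of the matrix Chernoff inequality.

\begin{theorem}[Tropp]\label{thm:Tropp}
Let $Z_1,\ldots,Z_L$ be independent random Hermitian $d\times d$ matrices whose
eigenvalues lie in $[0,\kappa]$. Let $\mu_-$ and $\mu_+$ be the least and
greatest eigenvalues of $\sum_l\E Z_l$. With probability at least
$1-2d\exp(-\mu_-/(7\kappa))$, all eigenvalues of $\sum_lZ_l$ lie in
$[\mu_-/2,\,2\mu_+]$.
\end{theorem}

This follows from \cite[Theorem~1.1]{Tropp} with $\delta=1/2$ in the lower
tail and $\delta=1$ in the upper tail, since $\sqrt{2/e}$ and $e/4$ are both
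less than $e^{-1/7}$. The use of such estimates for random sampling is
standard and goes back to Rudelson \cite{Rudelson}. Here it matters that the
same sample is used for all the primes.

\begin{lemma}\label{lem:sampling}
Let $r\ge2$ and $L=\lfloor r/2\rfloor$. Suppose that a nonempty set
$S\subseteq\{0,\ldots,N-1\}$ meets at most $r/(200\log X)$ residue classes
modulo $p$, for every $p\mid N$. Then there are integers
$t_1,\ldots,t_L\in[1,X]$ with the following property. Choose indices
$l_p\in\{1,\ldots,L\}$, for $p\mid N$, independently and uniformly, and define
$a\in\{0,\ldots,N-1\}$ by
\begin{equation}\label{eq:random-a}
 a\equiv t_{l_p}\pmod p\qquad(p\mid N).
\end{equation}
Then, for all complex numbers $(d_n)_{n\in S}$,
\begin{equation}\label{eq:sampling}
 4^{-r}\sum_{n\in S}|d_n|^2
 \le\E\left|\sum_{n\in S}d_n\ee(na/N)\right|^2
 \le4^r\sum_{n\in S}|d_n|^2.
\end{equation}
\end{lemma}

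\begin{proof}
Put $\kappa=r/(200\log X)$. Let $S_p$ be the image of $S$ in
$\mathbb Z/p\mathbb Z$, and let $b_p$ be an inverse of $N/p$ modulo $p$. For
an integer $t$, define the column vector
\[
 v_p(t)=\bigl(\ee(b_pjt/p)\bigr)_{j\in S_p}.
\]
The matrix $v_p(t)v_p(t)^*$ has its eigenvalues in $[0,\kappa]$. By
orthogonality of characters, its average over a complete set of residues $t$
modulo $p$ is the identity matrix.

Choose $t_1,\ldots,t_L$ independently and uniformly from $\{1,\ldots,X\}$.
Since $p\le X$, the probability that $t_l$ lies in a given class modulo $p$ is
between $1/(2p)$ and $2/p$. The expectation of $v_p(t_l)v_p(t_l)^*$
consequently has its eigenvalues in $[1/2,2]$. Theorem~\ref{thm:Tropp} applies
with $d=|S_p|\le X$ and $L/2\le\mu_-\le\mu_+\le2L$. It shows that
\[
 H_p=\frac1L\sum_{l=1}^Lv_p(t_l)v_p(t_l)^*
\]
has all its eigenvalues in $[1/4,4]$, except with probability at most
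\[
 2X\exp\!\left(-\frac{L}{14\kappa}\right)
 \le2X\exp\!\left(-\frac{200}{42}\log X\right)<2X^{-3}.
\]
Here we used $L\ge r/3$. There are at most $X$ primes $p\mid N$, and
$2X^{-2}<1$. We may therefore fix $t_1,\ldots,t_L$ so that every $H_p$ has its
eigenvalues in $[1/4,4]$.

Now let $a$ be given by \eqref{eq:random-a}, and put
$v=\bigotimes_{p\mid N}v_p(a)$. The indices $l_p$ are independent, so
$\E\,vv^*=\bigotimes_{p\mid N}H_p$. The eigenvalues of this matrix lie in
$[4^{-r},4^r]$. By the Chinese remainder theorem, $S$ embeds in the index set
$\prod_{p\mid N}S_p$ of $v$. Since $\sum_pb_pN/p\equiv1\pmod N$, the coordinate
of $v$ corresponding to $n\in S$ is
\[
 \prod_{p\mid N}\ee(b_pna/p)=\ee(na/N).
\]
Extending $(d_n)$ by zero to the whole index set gives \eqref{eq:sampling}.
\end{proof}

\subsection{Clusters of zeros force many residue classes}

We record an elementary estimate for a function near a cluster of zeros.

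\begin{lemma}\label{lem:zeros}
Let $k\ge1$. If a smooth function $f\colon\mathbb R\to\mathbb C$ has at least
$k$ zeros in $[a-X,a]$, counted with multiplicity, then
\[
 |f(a)|^2\le\frac{X^{2k-1}}{((k-1)!)^2}\int_0^X|f^{(k)}(a-u)|^2\,du.
\]
\end{lemma}

\begin{proof}
The real and imaginary parts of $f$ both satisfy the hypothesis, so we may
assume that $f$ is real. The remainder formula for Hermite interpolation at
$k-1$ of the zeros gives
\[
 |f(a)|\le\frac{X^{k-1}}{(k-1)!}\max_{[a-X,a]}|f^{(k-1)}|.
\]
By Rolle's theorem, $f^{(k-1)}$ vanishes somewhere in $[a-X,a]$. The maximum
is thus at most the integral of $|f^{(k)}|$ over that interval, and the
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The next proposition is the central step of the paper.

\begin{proposition}\label{prop:classes}
Let $R$ be $(N,w)$-admissible, and suppose that $r\ge\max\{2,1100wX\}$. Then,
for some $p\mid N$, the set $\supp(R)$ meets more than $r/(200\log X)$ residue
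classes modulo $p$.
\end{proposition}

\begin{proof}
Suppose not. Since $w<1$, Lemma~\ref{lem:sampling} applies to $S=\supp(R)$.
Let $L$, the integers $t_l$, and the random integer $a$ be as in that lemma.
Put $k=r-L=\lceil r/2\rceil$, and write
\[
 f(u)=R(\ee(u/N))=\sum_{n\in S}c_n\ee(nu/N)\qquad(u\in\mathbb R).
\]

Consider any outcome $(l_p)_{p\mid N}$, and let $T=\{t_{l_p}:p\mid N\}$. For
$t\in T$, let $r_t$ be the number of primes $p\mid N$ with $t_{l_p}=t$. Each of
these primes divides $a-t$. By admissibility, $f$ vanishes at $a-t$ to order at
least $r_t-1$. The number of zeros of $f$ in $[a-X,a]$ is therefore at least
\[
 \sum_{t\in T}(r_t-1)=r-|T|\ge k.
\]
Thus Lemma~\ref{lem:zeros} applies to every outcome, and taking expectations
gives
\begin{equation}\label{eq:averaged}
 \E|f(a)|^2\le\frac{X^{2k-1}}{((k-1)!)^2}\int_0^X\E|f^{(k)}(a-u)|^2\,du.
\end{equation}

For fixed $u$, we have $f^{(k)}(a-u)=\sum_{n\in S}d_n\ee(na/N)$, where
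\[
 d_n=c_n\left(\frac{2\pi in}{N}\right)^k\ee(-nu/N),
 \qquad |d_n|\le(2\pi w)^k|c_n|.
\]
Use the lower bound in \eqref{eq:sampling} on the left of \eqref{eq:averaged}
and the upper bound on the right. After cancelling $\sum|c_n|^2>0$ and taking
square roots, we find
\[
 1\le\frac{4^r(2\pi wX)^k}{(k-1)!}.
\]
Now $4^r\le16^k$ and $1/(k-1)!=k/k!\le(2e/k)^k$. Hence $k\le64\pi e\,wX$, and
\[
 r\le2k\le128\pi e\,wX<1100wX.
\]
This contradicts the hypothesis.
\end{proof}

\begin{corollary}\label{cor:admissible}
Every $(N,w)$-admissible polynomial $R$ satisfies
\[
 |\supp(R)|\ge\frac{r!}{(200\log X)^r\,X^{1100wX}}.
\]
\end{corollary}

\begin{proof}
Denote the right side by $B_r$, and induct on $r$ with $X$ and $w$ fixed. If
$r\le1$, then $B_r\le1$. The same holds if $r<1100wX$, because $r!\le X^r$.
In these cases it suffices that $R\ne0$.

Otherwise take the prime $p$ from Proposition~\ref{prop:classes}. More than
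$r/(200\log X)$ of the polynomials $P_j$ in Lemma~\ref{lem:slice} are nonzero.
Each of those has at least $B_{r-1}$ terms by the induction hypothesis, so
\[
 |\supp(R)|=\sum_{j=0}^{p-1}|\supp(P_j)|
 \ge\frac{r}{200\log X}B_{r-1}=B_r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclotomic}]
Consider the rational function $R_N$ in \eqref{eq:RN}. An $N$th root of unity
$\zeta$ is primitive exactly when $\nu_N(\zeta)=0$. The order of $R_N$ at
$\zeta$ is therefore $\max\{\nu_N(\zeta)-1,0\}$. In particular, $R_N$ is a
polynomial. Since $\varphi(N)/N\le e^{-\sigma}\le1-\sigma+\sigma^2/2$,
\[
 \deg R_N=\varphi(N)+\sigma N-N\le\frac{\sigma^2}{2}N.
\]
Thus $R_N$ is $(N,\sigma^2/2)$-admissible. Its degree is less than $N$, so
every term of $R_N$ occurs in
\[
 (1-x^N)R_N(x)=\Phi_N(x)\prod_{p\mid N}(1-x^{N/p}).
\]
It follows that $|\supp(R_N)|\le2^r|\supp(\Phi_N)|$.
Corollary~\ref{cor:admissible} now gives \eqref{eq:cyclotomic}.
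\end{proof}

\section{Construction with Coefficients Zero and One}\label{sec:construction}

\subsection{Rapidly growing exponents}

For a nonzero polynomial $P$, write $\widetilde P(x)=x^{\deg P}P(1/x)$. The
following lemma is a known application of Ljunggren's method
\cite{Ljunggren,Filaseta}. We include the short proof.

\begin{lemma}\label{lem:Ljunggren}
Let $F=x^{n_1}+\cdots+x^{n_m}$, where $m\ge2$, $n_1=0$, and $n_{i+1}>3n_i$ for
$1\le i<m$. If $F=GH$ with $G,H\in\mathbb Z[x]$, then $G=\widetilde G$ or
$H=\widetilde H$.
\end{lemma}

\begin{proof}
Put $W=G\widetilde H=\sum_jw_jx^j$. Then $W(0)\ne0$, $\deg W=n_m$, and
$W\widetilde W=F\widetilde F$. Comparing coefficients of $x^{n_m}$ gives
$\sum w_j^2=m$. Also $\sum w_j=W(1)=F(1)=m$. Hence every $w_j$ is $0$ or $1$.
Write $S=\supp(F)$ and $S'=\supp(W)$. We have shown that $|S'|=m$ and
$0,n_m\in S'$, and the identity $W\widetilde W=F\widetilde F$ gives
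$S'-S'=S-S$.

By the growth condition, two sums of three elements of $S$ are equal only if
their summands agree up to order. Let $u\in S'$, and write $u=n_i-n_j$ and
$n_m-u=n_k-n_l$. Then $n_i+n_k+n_1=n_m+n_j+n_l$, so $i=m$ or $k=m$. Thus
$S'\subseteq(n_m-S)\cup S$.

If $S'$ were contained in neither of these two sets, it would contain $n_i$
and $n_m-n_j$ for some $i,j$ strictly between $1$ and $m$. Writing
$(n_m-n_j)-n_i=n_k-n_l$ would give $n_m+n_1+n_l=n_i+n_j+n_k$. This is
impossible, since $n_1$ and $n_m$ cannot both occur on the right. Hence $S'=S$
or $S'=n_m-S$. In the first case $W=F$ and $H=\widetilde H$. In the second,
$W=\widetilde F$ and $G=\widetilde G$.
\end{proof}

\subsection{Polynomials whose sparsest factor is prescribed}

We start from the exponents of the sums \eqref{eq:Cp} and spread them out,
keeping track of their classes modulo $N$.

\begin{proposition}\label{prop:construction}
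Let $N$ be odd and square-free, with at least two prime divisors, and put
$m=\sum_{p\mid N}p$. There are infinitely many polynomials $F$ with
coefficients in $\{0,1\}$ and exactly $m$ terms such that $F=\Phi_NQ$, where
$Q$ is irreducible over $\mathbb Q$ and $|\supp(Q)|>N$. For each of them,
$\lambda(F)=|\supp(\Phi_N)|$.
\end{proposition}

\begin{proof}
List the numbers $jN/p$, for $p\mid N$ and $0\le j<p$, with repetition, as
$a_1,\ldots,a_m$. Zero occurs at least twice, so we may arrange that
$a_1=a_m=0$. Choose integers $b_1,\ldots,b_{m-1}$ with $b_1=0$,
$b_{i+1}>3b_i$, and $b_i\equiv a_i\pmod N$. Put
\[
 A(x)=\sum_{i=1}^{m-1}x^{b_i},
 \qquad
 Z=\{\xi\in\mathbb C^\times:A(\xi)A(\xi^{-1})=1\}.
\]
The set $Z$ is finite, because $A(1)^2\ne1$. Let $M$ be the product of $2$ and
of all odd primes that do not divide $N$ but divide the order of some root of
unity in $Z$. Thus $M$ is even and coprime to $N$. We show that
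\[
 F_n(x)=A(x^M)+x^n
\]
has the required properties for every sufficiently large multiple $n$ of $N$
that is coprime to $M$. For large $n$, it has $m$ terms and satisfies the
hypothesis of Lemma~\ref{lem:Ljunggren}. Its exponents are congruent modulo
$N$ to $Ma_1,\ldots,Ma_m$.

If $\zeta$ has order $d$ dividing $N$, then $\zeta^M$ also has order $d$, and
\begin{equation}\label{eq:value}
 A(\zeta^M)+1=\sum_{p\mid N}C_p(\zeta^M)=\sum_{p\mid N,\ p\nmid d}p.
\end{equation}
Taking $d=N$ shows that $\Phi_N$ divides $A(x^M)+1$. Hence $F_n=\Phi_NQ$, with
\[
 Q(x)=\frac{A(x^M)+1}{\Phi_N(x)}
      +\frac{x^N-1}{\Phi_N(x)}\,\bigl(1+x^N+\cdots+x^{n-N}\bigr).
\]
The first summand does not depend on $n$. The second has at least $n/N$ terms,
since $(x^N-1)/\Phi_N$ has degree less than $N$. Thus $|\supp(Q)|>N$ for large
$n$.

We claim that every root of unity $\alpha$ with $F_n(\alpha)=0$ has order $N$.
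The equation $A(\alpha^M)=-\alpha^n$ and its complex conjugate show that
$\alpha^M\in Z$. Every prime dividing the order of $\alpha$ therefore divides
$MN$. The same equation shows that $\alpha^n\in\mathbb Q(\alpha^M)$, and hence
$\alpha\in\mathbb Q(\alpha^M)$ because $\gcd(n,M)=1$. The roots of unity in
this field are the numbers $\pm\alpha^{Mj}$, so $\alpha^{Mj-1}=\varepsilon$ for
some integer $j$ and some $\varepsilon=\pm1$. Put $\zeta=\varepsilon\alpha$.
Since $Mj-1$ is odd, $\zeta^{Mj-1}=1$. The order $d$ of $\zeta$ is thus coprime
to $M$, and all its prime factors divide $N$. As $M$ is even and $n$ is odd,
\begin{equation}\label{eq:signed}
 A(\zeta^M)+\varepsilon\zeta^n=0.
\end{equation}

Suppose that $p^2\mid d$. Then $1,\zeta,\ldots,\zeta^{p-1}$ is a basis of
$\mathbb Q(\zeta)$ over $\mathbb Q(\zeta^p)$. The numbers $MjN/q$ with $q\ne p$
are divisible by $p$, while the numbers $MjN/p$, $0\le j<p$, represent each
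class modulo $p$ once. Exactly one exponent of $F_n$ is therefore congruent to
$1$ modulo $p$. When the left side of \eqref{eq:signed} is expanded in the
above basis, the coefficient of $\zeta$ is consequently nonzero, which is
absurd. Hence $d$ is square-free, so $d\mid N$ and $\zeta^n=1$. Equations
\eqref{eq:value} and \eqref{eq:signed} give
\[
 \sum_{p\mid N,\ p\nmid d}p=1-\varepsilon\le2.
\]
All primes dividing $N$ are odd. Thus $d=N$ and $\varepsilon=1$, which proves
the claim.

Next we show that, for large $n$, there is no $\alpha\in\mathbb C^\times$ with
$Q(\alpha)=Q(\alpha^{-1})=0$. Such an $\alpha$ satisfies
$A(\alpha^{\pm M})=-\alpha^{\pm n}$, so $\alpha^M\in Z$. This confines $\alpha$
to a finite set independent of $n$. A member of that set which is not a root of
unity satisfies $\alpha^n=-A(\alpha^M)$ for at most one $n$. For large $n$,
then, $\alpha$ is a root of unity, and by the claim it is a root of $\Phi_N$.
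It is therefore a multiple root of $F_n=\Phi_NQ$. But
$|F_n'(\alpha)|\ge n-M\sum_ib_i>0$ for large $n$, a contradiction.

Finally, suppose that $Q$ is reducible over $\mathbb Q$. By Gauss's lemma,
$Q=Q_1Q_2$ with nonconstant $Q_1,Q_2\in\mathbb Z[x]$. Apply
Lemma~\ref{lem:Ljunggren} with $G=\Phi_NQ_1$ and $H=Q_2$. Since
$\widetilde\Phi_N=\Phi_N$, we get $Q_i=\widetilde Q_i$ for some $i$. Any root
$\alpha$ of this $Q_i$ is nonzero and satisfies $Q(\alpha)=Q(\alpha^{-1})=0$,
which has just been excluded. So $Q$ is irreducible. The last assertion follows
from $|\supp(\Phi_N)|\le N<|\supp(Q)|$.
\end{proof}

\section{The Upper Bound in the Presence of a Cyclotomic Factor}
\label{sec:upper}

In the construction above, each prime $p\mid N$ costs $p$ terms. The following
theorem shows that this cost is essentially unavoidable.

\begin{theorem}[Conway--Jones]\label{thm:CJ}
Let $c_1,\ldots,c_k$ be nonzero rational numbers and $\xi_1,\ldots,\xi_k$ roots
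of unity, where $k\ge2$. Suppose that $\sum_ic_i\xi_i=0$ and that no nonempty
proper subsum vanishes. Then there is a square-free integer $D$ such that
$(\xi_i/\xi_j)^D=1$ for all $i,j$, and
\[
 \sum_{p\mid D}(p-2)\le k-2.
\]
\end{theorem}

See \cite[Theorem~5]{ConwayJones}, or the introduction of \cite{Evertse} for
this formulation. Here and in the next section we also use the prime number
theorem, in the forms
\begin{equation}\label{eq:PNT}
\begin{gathered}
 \pi(t)=\frac{t}{\log t}+O\!\left(\frac{t}{\log^2t}\right),
 \qquad
 \sum_{p\le t}\log p=t+O\!\left(\frac{t}{\log t}\right),\\
 \sum_{p\le t}p=\frac{t^2}{2\log t}+O\!\left(\frac{t^2}{\log^2t}\right).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $F=\sum c_nx^n\in\mathbb Q[x]$ have $m$ terms and vanish at a root of unity
$\zeta$. Partition $\supp(F)$ into blocks $B$ such that
$\sum_{n\in B}c_n\zeta^n$ vanishes but none of its nonempty proper subsums
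does. Apply Theorem~\ref{thm:CJ} to each block, and let $D$ be the least common
multiple of the resulting integers. Then $D$ is square-free,
\begin{equation}\label{eq:budget}
 \sum_{p\mid D}(p-2)\le m,
\end{equation}
and $\zeta^{(n-n')D}=1$ whenever $n$ and $n'$ lie in the same block.

Write $\zeta=\zeta_1\zeta_2$, where every prime factor of the order of
$\zeta_1$ divides $D$, and the order of $\zeta_2$ is coprime to $D$. Then
$\zeta_2^n$ is constant on each block. Each block therefore also sums to zero
at $\zeta_1$, and $F(\zeta_1)=0$. Let $d$ be the order of $\zeta_1$, and let
$d_0\mid D$ be the product of the primes dividing $d$. The polynomial
$\Phi_d(x)=\Phi_{d_0}(x^{d/d_0})$ is an irreducible factor of $F$, so
\[
 \lambda(F)\le\varphi(d_0)+1\le2D.
\]

It remains to bound $D$, by the argument familiar from Landau's function. Put
$X=\sqrt{m\log m}$ and $\tau=(\log X)/(X-2)$. The concave function
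$\log t-\tau(t-2)$ is nonnegative on $[2,X]$ and negative for $t>X$. By
\eqref{eq:budget},
\begin{align*}
 \log D
 &\le\tau m+\sum_{p\mid D}\bigl(\log p-\tau(p-2)\bigr)\\
 &\le\sum_{p\le X}\log p+\tau\Bigl(m-\sum_{p\le X}(p-2)\Bigr).
\end{align*}
By \eqref{eq:PNT}, the last parenthesis is $O(m\log\log m/\log m)$. Since
$\tau m\ll X$, we obtain $\log D\le X+O(X\log\log m/\log m)$, as required.
\end{proof}

\section{Choosing distinct primes with sum exactly \texorpdfstring{$m$}{m}}
\label{sec:primes}

To attain the bound of Section~\ref{sec:upper}, the integer $N$ must contain
almost all primes up to $\sqrt{m\log m}$. The smallest primes are omitted so
that $\sigma$ is small in Theorem~\ref{thm:cyclotomic}. We then adjust the sum
of the primes with Vinogradov's theorem: every sufficiently large odd integer
$h$ has $\gg h^2/\log^3h$ representations as a sum of three primes
\cite[Chapter~3]{Vaughan}.

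\begin{lemma}\label{lem:primes}
For every sufficiently large $m$, there are an integer
\begin{equation}\label{eq:X}
 X=\sqrt{m\log m}\left(1+O\!\left(\frac{\log\log m}{\log m}\right)\right)
\end{equation}
and a set $\mathcal P$ of odd primes, each at most $5X$, such that
\[
 \sum_{p\in\mathcal P}p=m,
 \qquad
 |\mathcal P|=\frac{X}{\log X}+O\!\left(\frac{X}{\log^2X}\right),
 \qquad
 \sum_{p\in\mathcal P}\frac1p\ll\frac{\log\log X}{\log X}.
\]
\end{lemma}

\begin{proof}
Put $Y=\sqrt m/\log m$. Let $X$ be the largest prime greater than $Y$ for which
\[
 \Delta=m-\sum_{Y<p\le X}p
\]
is even and at least $X$. Such a prime exists, since one of the first two
primes above $Y$ qualifies. Let $X'<X''$ be the two primes following $X$. The
integer $\Delta-X'-X''$ is even, so it is less than $X''$ by the maximality of
$X$. For large $m$ this gives $X\le\Delta\le4X$. Since $Y<X\le m$ and
$\sum_{p\le Y}p\le m/\log^2m$, it follows from \eqref{eq:PNT} that
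\[
 m=\frac{X^2}{2\log X}\left(1+O\!\left(\frac1{\log m}\right)\right).
\]
Hence $2\log X=\log m+O(\log\log m)$, and \eqref{eq:X} follows. In particular,
$Y\asymp X/(\log X)^{3/2}$.

By the prime number theorem, there is a prime $q\in[\Delta+X/2,\Delta+X]$. Then
$X<q\le5X$, and $h=q-\Delta$ is an odd integer in $[X/2,X]$. It has
$\gg X^2/\log^3X$ representations as a sum of three primes. The number of
representations with a repeated prime, or with a prime at most $Y$, is
\[
 O\bigl(X+\pi(Y)\pi(X)\bigr)=O\bigl(X^2/(\log X)^{7/2}\bigr).
\]
Thus $h=p_1+p_2+p_3$ for three distinct primes in $(Y,X]$. Take
\[
 \mathcal P=\bigl(\{p:Y<p\le X\}\setminus\{p_1,p_2,p_3\}\bigr)\cup\{q\}.
\]
Its elements sum to $(m-\Delta)-h+q=m$. Its size is $\pi(X)-\pi(Y)-2$, which
has the stated form by \eqref{eq:PNT}. Finally, Mertens's theorem gives
\[
 \sum_{p\in\mathcal P}\frac1p
 \le\log\frac{\log5X}{\log Y}+O\!\left(\frac1{\log Y}\right)
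 \ll\frac{\log\log X}{\log X}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X$ and $\mathcal P$ from Lemma~\ref{lem:primes}, and put
\[
 N=\prod_{p\in\mathcal P}p,\qquad r=|\mathcal P|,\qquad
 \sigma=\sum_{p\in\mathcal P}\frac1p.
\]
Proposition~\ref{prop:construction} supplies infinitely many polynomials $F$
with coefficients in $\{0,1\}$ and exactly $m$ terms, each divisible by
$\Phi_N$ and satisfying $\lambda(F)=|\supp(\Phi_N)|$.

For large $m$ we have $\sigma\le1$. Theorem~\ref{thm:cyclotomic}, with $5X$ in
place of $X$, and the inequality $r!\ge(r/e)^r$ give
\[
 \log\lambda(F)\ge r\log r-r-r\log(400\log5X)-2750\,\sigma^2X\log5X.
\]
By Lemma~\ref{lem:primes}, the first term on the right is
$X+O(X\log\log X/\log X)$. The next two terms are $O(X\log\log X/\log X)$, and
the last is $O(X(\log\log X)^2/\log X)$. Therefore
\[
 \log\lambda(F)\ge X\left(1-O\!\left(\frac{(\log\log X)^2}{\log X}\right)\right).
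\]
Substituting \eqref{eq:X} yields \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bateman}
P.~T. Bateman, \emph{Note on the coefficients of the cyclotomic polynomial},
Bull. Amer. Math. Soc. \textbf{55} (1949), 1180--1181.

\bibitem{Bremner}
A.~Bremner, \emph{On the number of terms in the irreducible factors of a
rational polynomial}, Funct. Approx. Comment. Math. \textbf{63} (2020),
189--199.

\bibitem{Bzdega}
B.~Bzd\k{e}ga, \emph{Jumps of ternary cyclotomic coefficients}, Acta Arith.
\textbf{163} (2014), 203--213.

\bibitem{Carlitz}
L.~Carlitz, \emph{The number of terms in the cyclotomic polynomial
$F_{pq}(x)$}, Amer. Math. Monthly \textbf{73} (1966), 979--981.

\bibitem{ChoudhrySchinzel}
A.~Choudhry and A.~Schinzel, \emph{On the number of terms in the irreducible
factors of a polynomial over $\mathbb Q$}, Glasgow Math. J. \textbf{34} (1992),
11--15.

\bibitem{ConwayJones}
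J.~H. Conway and A.~J. Jones, \emph{Trigonometric diophantine equations (On
vanishing sums of roots of unity)}, Acta Arith. \textbf{30} (1976), 229--240.

\bibitem{Evertse}
J.-H. Evertse, \emph{The number of solutions of linear equations in roots of
unity}, Acta Arith. \textbf{89} (1999), 45--51.

\bibitem{Filaseta}
M.~Filaseta, \emph{On the factorization of polynomials with small Euclidean
norm}, Number Theory in Progress, Vol.~1, de Gruyter, Berlin, 1999, 143--163.

\bibitem{Liu}
R.~I. Liu, \emph{Coefficients of a relative of cyclotomic polynomials},
arXiv:1209.6026.

\bibitem{Ljunggren}
W.~Ljunggren, \emph{On the irreducibility of certain trinomials and
quadrinomials}, Math. Scand. \textbf{8} (1960), 65--70.

\bibitem{Mishra}
B.~Mishra, \emph{Superpolynomially large support in every irreducible factor of
lacunary polynomials}, arXiv preprint, September 2026.

\bibitem{Rudelson}
M.~Rudelson, \emph{Random vectors in the isotropic position}, J. Funct. Anal.
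\textbf{164} (1999), 60--72.

\bibitem{Sanna}
C.~Sanna, \emph{A survey on coefficients of cyclotomic polynomials},
arXiv:2111.04034.

\bibitem{Schinzel1963}
A.~Schinzel, \emph{Some unsolved problems on polynomials}, Mat. Biblioteka
\textbf{25} (1963), 63--70.

\bibitem{Tropp}
J.~A. Tropp, \emph{User-friendly tail bounds for sums of random matrices},
Found. Comput. Math. \textbf{12} (2012), 389--434.

\bibitem{Vaughan}
R.~C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge
University Press, 1997.

\end{thebibliography}

\end{document}
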